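\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pop}{{\sf P}_{d-1}}
\newcommand{\eqS}{\stackrel{\Sigma}{=}}

\begin{document}

\title[Higher Willmore energies as Dirichlet integrals]
{The Gover--Waldron higher Willmore energies as Dirichlet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Waldron attached a conformally invariant energy to each closed
hypersurface in a conformal manifold. They proved that, for hypersurfaces of
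even dimension, its gradient has the same linear leading term as the
obstruction density of the singular Yamabe problem. We give a short,
self-contained proof. Green's formula turns the energy into a Dirichlet
integral, and the contracted Bianchi identity exhibits the obstruction density
in its first variation. The argument also gives the constant of
proportionality, and shows that the agreement extends to all terms linear in
the ambient curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\cc)$ be a Riemannian conformal manifold of dimension $d\geq3$, and
let $\Sigma\subset M$ be a smoothly embedded, co-oriented hypersurface. The
singular Yamabe problem asks for a defining function $\si$ of $\Sigma$ such
that, for a given $g\in\cc$, the metric $\si^{-2}g$ has scalar curvature
$-d(d-1)$. Smooth solutions are obstructed by a local invariant $\B$
of~$\Sigma$ \cite{ACF,GW15}, which for $d=3$ is a multiple of the gradient of
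the Willmore energy. In every dimension $\B$ is proportional to the gradient of
a coefficient in a volume expansion \cite{Gra,GW16}. In \cite{GW}, Gover and
Waldron study a different, manifestly invariant energy and show that its
gradient agrees with $\B$ at leading order. Our purpose is to simplify the
proof of that theorem.

\subsection{Tractors, the obstruction density and the energy}

We recall the definitions needed for the statement. Choose $g\in\cc$, with
Schouten tensor $A_{ab}$ and $J=A_a{}^a=\operatorname{Sc}/(2(d-1))$. A density
of weight $w$ is then represented by a function, which is multiplied by
$\Omega^w$ when $g$ becomes $\Omega^2g$. A standard tractor is represented by a
triple $V=(v^+,v_b,v^-)$. The tractor metric is $V\cdot V=2v^+v^-+v^bv_b$, and
it is preserved by the tractor connection
\begin{equation}\label{conn}
\nabla_aV=\big(\nabla_av^+-v_a,\ \nabla_av_b+A_{ab}v^++g_{ab}v^-,\
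\nabla_av^--A_{ab}v^b\big)\, .
\end{equation}
The canonical tractor $X=(0,0,1)$ has weight $1$. On densities or tractors of
weight $w$, the Thomas operator
$$
D=\big((d+2w-2)w,\ (d+2w-2)\nabla_a,\ -(\Delta+wJ)\big)
$$
lowers the weight by one. All these objects are independent of the choice
of~$g$ \cite{BEG}; we assume nothing else from tractor calculus.

Regard a defining function $\si$ as a density of weight $1$, and put
$$
n_a=\nabla_a\si\, ,\quad \rho=-\tfrac1d(\Delta+J)\si\, ,\quad
I=\tfrac1dD\si=(\si,n_a,\rho)\, ,\quad S=I\cdot I=|n|^2+2\rho\si\, .
$$
The scalar curvature of $\si^{-2}g$ is $-d(d-1)S$. One calls $\si$ a
\emph{conformal unit defining density} if
\begin{equation}\label{unit}
S=1+\si^dB
\end{equation}
with $B$ smooth, and then $\B=B|_\Sigma$ is the \emph{obstruction density}.
For such a $\si$, consider the invariant operator from weight $w$ to weight
$w-1$ given by
\begin{equation}\label{y}
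y=-S^{-1}I\cdot D
=S^{-1}\big[\si(\Delta+wJ)-(d+2w-2)(\nabla_n+w\rho)\big]\, .
\end{equation}
The \emph{extrinsic conformal Laplacian power} $\Pop$ is defined on tractors of
weight zero by $\Pop(V|_\Sigma)=(y^{d-1}V)|_\Sigma$. Lemmas~\ref{sigma}
and~\ref{P} check that these definitions make sense. Finally, the \emph{normal
tractor} is $N=(0,\hat n_a,-H)$, where $\hat n$ is the unit normal and $H$ the
mean curvature.

The \emph{gradient} of a functional $E$ is the function $\G$ for which
$\dot E=\int_\Sigma f\G$ under every variation of $\Sigma$ with normal velocity
$f\hat n$. The following is \cite[Theorem~1.5]{GW}, sharpened by
Equation~\eqref{main} and by the explicit constant. Its terminology is made
precise in Section~\ref{invariants}.

\begin{theorem}\label{thm}
Let $\Sigma$ be closed.
\begin{enumerate}
\item[(i)] The energy $E=\int_\Sigma N\cdot\Pop N$ is a conformal invariant
of~$\Sigma$.
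\item[(ii)] Its gradient $\G$ is a conformal hypersurface invariant of weight
$-d$, and
\begin{equation}\label{main}
\G=-d!\,(d-2)!\,\B+\cR\, ,
\end{equation}
where $\cR$ has no linear part.
\item[(iii)] If $\Sigma$ has even dimension, then both $\G$ and
$-d!\,(d-2)!\,\B$ have the form
$$
2\big((d-2)!!\big)^2\,\bar\Delta^{\frac{d-1}2}H+\text{\rm lower order terms}\, .
$$
\end{enumerate}
\end{theorem}

The proof in \cite[Section~6]{GW} finds the leading terms of $\G$ and $\B$
separately. For $\G$ it needs the leading term of $\Pop$ and a factorisation of
this operator \cite[Theorem~7.1, Proposition~7.3]{GW15}, and a formula for
$\nabla I$ along $\Sigma$, obtained from the third order jet of $\si$ and the
Codazzi equation. With these it extracts the part of $E$ that is quadratic in
the second fundamental form, and then varies that form. A related energy for
conformally flat $M$ is treated by Allen and Gover~\cite{AG}, also through its
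leading term. For $d=5$ there are explicit computations in \cite{BGW,Mar}.

We need none of these steps. Instead we write
$E=\int_M\mu(\si)|\nabla U|^2$, where $U$ is a formally harmonic extension of
$N$ and $\mu$ is a multiple of a derivative of the Dirac distribution. The
metric, measure and connection in this integral do not move with $\Sigma$, so
$\dot E=2\int_\Sigma\dot U\cdot\Pop N$ up to a term quadratic in $\nabla U$. The
Bianchi identity shows that $\Pop N$ is a multiple of $\B X$ up to a term
quadratic in $\nabla I$. Together these give~\eqref{main}.

The ingredients have earlier sources. The preparatory Lemmas~\ref{sigma}
and~\ref{lead} are due to \cite{ACF,GW15}, and Lemmas~\ref{P} and~\ref{U} to
\cite{GW14,GW15}; we include their proofs. Proposition~\ref{PN} is a form of the
holographic formula for $\B$ in \cite[Theorem~7.7]{GW15}. It generalises the
fact that Willmore surfaces have harmonic conformal Gau\ss\ map~\cite{Bry}.
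Proposition~\ref{green} adapts the use of Green's formula by which conformal
Laplacian powers are shown to be self-adjoint \cite{FG,GZ}; see also
\cite{Ber,JO}. The use of Dirac distributions of a defining function to compute
variations comes from \cite{GGHW,GW16}. Our contribution is to vary $E$ in its
Dirichlet form, and so to compare $\G$ with $\B$ directly.

\subsection{Structure of the article}

Section~\ref{invariants} sets up hypersurface invariants and the obstruction
density. Section~\ref{laplacian} proves the two identities for $\Pop N$.
Section~\ref{functional} combines them to prove Theorem~\ref{thm}, and ends
with an example.

\subsection{Notation}

All data are smooth, and $M$ is shrunk to a neighbourhood of $\Sigma$ when
convenient. We write $\Delta=\nabla^a\nabla_a$, $\nabla_n=n^a\nabla_a$ and
$|\nabla V|^2=\nabla^aV\cdot\nabla_aV$, while $\bar\Delta$ is the Laplacian of
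$\Sigma$. Defining functions $s$ are compatible with the co-orientation, so that
$\hat n=\nabla s/|\nabla s|$ and $(d-1)H=\nabla^a\hat n_a$ along $\Sigma$. The
symbol $\eqS$ means equality along $\Sigma$, and $\cO(\si^k)$ means $\si^k$
times a smooth field. An overdot is $\partial_t|_{t=0}$. Integrals use the
measures of~$g$.

\section{Conformal hypersurface invariants}\label{invariants}

\subsection{Natural and quadratic fields}

Let $s$ be any defining function for $\Sigma$. By the \emph{flat model} we mean
Euclidean space with coordinates $(x,r)\in\mathbb R^{d-1}\times\mathbb R$ and
$s=r$.

\begin{definition}
A tensor field is \emph{natural} if it is given by a universal formula in $g$,
$g^{-1}$, the curvature, $s$ and $|\nabla s|^{-1}$, using covariant derivatives,
products, contractions and linear combinations. It is \emph{quadratic} if it is
a sum of contracted products of natural fields, each product having at least
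two factors that vanish identically in the flat model. For tractors these terms
apply slot by slot. A \emph{conformal hypersurface invariant} of weight $w$ is
the restriction to $\Sigma$ of a natural function, provided this restriction is
independent of $s$ and transforms as a density of weight~$w$.
\end{definition}

Such invariants satisfy \cite[Definitions~2.1 and~3.1]{GW}. We also allow
division by a natural function $\varphi$ with $\varphi\eqS1$. This creates no
new restrictions to $\Sigma$, because
$1/\varphi=\sum_{j<m}(1-\varphi)^j+\cO(s^m)$ for every $m$. Quadratic fields
remain quadratic when differentiated or multiplied by natural fields.

Let $Q$ be an invariant of weight $-d$ and let $p\in\Sigma$. Take normal
coordinates $(x,r)$ for $g$ at $p$ in which $\Sigma$ is a graph $r=u(x)$ with
$u(0)=0$ and $\partial u(0)=0$. Using $s=r-u(x)$, we see that $Q(p)$ is a
universal polynomial in the variables
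$$
\partial^\alpha u(0)\, ,\qquad\partial^\beta g_{ab}(0)\, ,\qquad
|\alpha|,|\beta|\geq2\, .
$$
The linear monomials form the \emph{linear part} of $Q$. Constant rescalings of
$g$ show that the polynomial is homogeneous of degree $d$ when the variables are
given the degrees $|\alpha|-1$ and $|\beta|$. So derivatives of $u$ occur up to
order $d+1$, and the monomials containing one of that order are exactly the
linear monomials in $u$. They form the \emph{leading term} of $Q$, which is
therefore found by linearising in $u$ with $g$ Euclidean. All other monomials
are \emph{lower order terms}. The same applies to $\bar\Delta^{(d-1)/2}H$ for
$d$ odd.

Replacing $u$ by $tu$ and $g_{ab}$ by $\delta_{ab}+t(g_{ab}-\delta_{ab})$
multiplies each variable by~$t$, and gives the flat model at $t=0$. A quadratic
function is $O(t^2)$ along this path. Hence \emph{an invariant that is the
restriction of a quadratic function has no linear part}.

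\subsection{The obstruction density}

\begin{lemma}\label{sigma}
There is a natural conformal unit defining density $\si$, equal to $r$ in the
flat model. Any other differs from it by $\cO(\si^{d+1})$. Moreover $I\eqS N$,
and $\B$ is a conformal hypersurface invariant of weight $-d$.
\end{lemma}

\begin{proof}
If $|\nabla\si|\eqS1$ and $k\geq1$, substitution in the formula for $S$ gives
\begin{equation}\label{indicial}
S(\si+a\si^{k+1})=S(\si)+c_k\,a\si^k+\cO(\si^{k+1})\, ,\qquad
c_k=\tfrac2d(k+1)(d-k)\, .
\end{equation}
Put $\si_1=s/|\nabla s|$ and $\si_{k+1}=\si_k-\si_k(S(\si_k)-1)/c_k$ for
$1\leq k<d$. By induction $S(\si_k)=1+\cO(s^k)$, so we take $\si=\si_d$. The
cases $k<d$ of~\eqref{indicial} also give the uniqueness, and $c_d=0$ shows that
$\B$ is the same for all choices. It is the restriction of the natural function
$\nabla_n^dS/d!$, and it has weight $-d$ because $S$ has weight zero. Finally
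$0\eqS\frac12\nabla_nS\eqS n^an^b\nabla_an_b+\rho$, so that
$-d\rho\eqS\Delta\si\eqS(d-1)H-\rho$. Thus $\rho\eqS-H$ and $I\eqS N$.
\end{proof}

\begin{lemma}\label{lead}
For $d$ odd,
$$
\B=-\frac{2(d-1)}{d\,((d-1)!!)^2}\,\bar\Delta^{\frac{d-1}2}H
+\text{\rm lower order terms}\, .
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{sigma} to $s_t=r-tu(x)$ in Euclidean space. Let
$\sum\phi_k(x)r^k$ be the Taylor series of $\dot\si$, so $\phi_0=-u$. Since
$\si=r$ and $B=0$ at $t=0$, differentiating~\eqref{unit} gives
$2\partial_r\dot\si-\frac2dr(\partial_r^2+\bar\Delta)\dot\si=r^d\dot B$. Hence
$$
k(d+1-k)\phi_k=\bar\Delta\phi_{k-2}\quad(2\leq k\leq d)\, ,\qquad
\dot\B=-\tfrac2d\bar\Delta\phi_{d-1}\, .
$$
The cases $k=2,4,\dots,d-1$ yield
$\dot\B=\frac2d((d-1)!!)^{-2}\bar\Delta^{(d+1)/2}u$, and
$\bar\Delta u=-(d-1)\dot H$.
\end{proof}

\section{The extrinsic conformal Laplacian of the normal tractor}
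\label{laplacian}

From now on $\si$ is the density constructed in Lemma~\ref{sigma}.

\subsection{Harmonic extension}

If $T$ has weight $w$, the Leibniz rule gives
$$
I\cdot D(\si T)-\si\,I\cdot DT
=\big[(d+2w)|n|^2+(d+4w)\rho\si-\si(\Delta\si+J\si)\big]T=(d+2w)ST\, .
$$
So $y(\si T)=\si yT-(d+2w)T$, and by induction
\begin{align}
y(\si^kT)&=\si^kyT-k(d+2w+k-1)\,\si^{k-1}T\, ,\label{ysk}\\
y^k(\si T)&=\si y^kT-k(d+2w-k+1)\,y^{k-1}T\, .\label{yks}
\end{align}
By~\eqref{ysk}, $y$ lowers the order of vanishing along $\Sigma$ by at most one.
If $F$ has weight $1-d$, then using~\eqref{ysk} for $k=d-2,\dots,1$ gives
\begin{equation}\label{top}
y^{d-2}(\si^{d-2}F)\eqS\big((d-2)!\big)^2F\, .
\end{equation}

\begin{lemma}\label{P}
The operator $\Pop$ is well defined and depends only on $(M,\cc,\Sigma)$.
\end{lemma}

\begin{proof}
Equation~\eqref{yks} with $w=-1$ and $k=d-1$ shows that $(y^{d-1}V)|_\Sigma$
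depends only on $V|_\Sigma$. Changing $\si$ by $\cO(\si^{d+1})$ changes the
coefficients of $y$ by $\cO(\si^{d-1})$, and such an error still vanishes along
$\Sigma$ after at most $d-2$ further applications of~$y$.
\end{proof}

\begin{lemma}\label{U}
There is a natural tractor $U$ of weight zero with
$$
U\eqS N\, ,\qquad yU=\si^{d-2}F\, ,\qquad\big((d-2)!\big)^2F\eqS\Pop N\, .
$$
The functions $|\nabla I|^2$ and $|\nabla U|^2$ are quadratic.
\end{lemma}

\begin{proof}
Put $U_1=I$ and $U_{k+1}=U_k+\si\,yU_k/(k(d-1-k))$ for $1\leq k\leq d-2$. If
$yU_k=\si^{k-1}T$, then $T$ has weight $-k$ and~\eqref{ysk} gives
$yU_{k+1}=\cO(\si^k)$. Take $U=U_{d-1}$; Equation~\eqref{top} identifies
$F|_\Sigma$. In the flat model $I=(r,\nabla_ar,0)$ is parallel by~\eqref{conn},
so there $yI=0$ and $U=I$ is parallel too.
\end{proof}

\subsection{Green's formula}

Let $\Sigma$ be closed. The derivatives of the Dirac distribution pull back to
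distributions supported on $\Sigma$, namely
$$
\int_M\delta^{(k)}(\si)\,\varphi
=(-\partial_\tau)^k\big|_{\tau=0}\int_{\{\si=\tau\}}\frac{\varphi}{|n|}\, .
$$
These obey the chain rule, also with respect to a parameter in $\si$, and
$\int_M\delta(\si)\varphi=\int_\Sigma\varphi$. Set
$\mu=(-1)^d(d-2)\,(d-2)!\,\delta^{(d-3)}$. From
$\tau\delta^{(k)}(\tau)=-k\delta^{(k-1)}(\tau)$ we get
\begin{equation}\label{mu}
\si\mu'(\si)=-(d-2)\mu(\si)\, ,\qquad
\si^{d-2}\mu'(\si)=(d-2)\big((d-2)!\big)^2\delta(\si)\, .
\end{equation}

\begin{proposition}\label{green}
For every tractor $V$ of weight zero,
$$
\int_\Sigma V\cdot\Pop N=\int_M\mu(\si)\,\nabla^aV\cdot\nabla_aU\, .
$$
\end{proposition}

\begin{proof}
For $W$ of weight zero, $S\,yW=\si\Delta W-(d-2)\nabla_nW$. By the first
identity in~\eqref{mu},
\begin{equation}\label{div}
\mu'(\si)\,S\,yW=-(d-2)\,\nabla^a\big(\mu(\si)\nabla_aW\big)\, .
\end{equation}
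For $W=U$, the second identity and Lemma~\ref{U} show that the left side is
$(d-2)\delta(\si)\Pop N$. Pair with $V$ and integrate by parts.
\end{proof}

\subsection{The Bianchi identity}

\begin{proposition}\label{PN}
With $K=|\nabla I|^2$,
$$
\Pop N\eqS\tfrac12\,d!\,(d-2)!\,\B X-y^{d-2}(KX)\, .
$$
\end{proposition}

\begin{proof}
On $\{\si>0\}$ compute in the metric $\si^{-2}g$. There $\si$ is represented by
$1$, so $I=(1,0,-J/d)$, $S=-2J/d$ and $S\,yI=\Delta I$. Let $\mathring A$ be the
trace-free Schouten tensor of this metric. Two applications of~\eqref{conn} give
$$
\nabla_aI=\big(0,\ \mathring A_{ab},\ \tfrac12\nabla_aS\big)\, ,\qquad
\Delta I=\big(0,\ \nabla^a\mathring A_{ab}+\tfrac12\nabla_bS,\
\tfrac12\Delta S-|\mathring A|^2\big)\, .
$$
Thus $K=|\mathring A|^2$. The contracted Bianchi identity
$\nabla^aA_{ab}=\nabla_bJ$ says that
$\nabla^a\mathring A_{ab}=-\frac{d-1}2\nabla_bS$. Since
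$DS=(0,(d-2)\nabla_bS,-\Delta S)$, we obtain
$$
S\,yI=-\tfrac12DS-KX\, .
$$
Both sides are conformally invariant and smooth across $\Sigma$, so they have
the same jets along $\Sigma$. Returning to the metric $g$ and
inserting~\eqref{unit},
\begin{equation}\label{yI}
yI=\tfrac12d(d-1)\,\si^{d-2}BX-KX+\cO(\si^{d-1})\, .
\end{equation}
Now apply $y^{d-2}$, using~\eqref{top} and $I\eqS N$.
\end{proof}

\section{The energy functional and its gradient}\label{functional}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemmas~\ref{sigma} and~\ref{P}, $N\cdot\Pop N$ is a density of weight
$1-d=-\dim\Sigma$ determined by $(M,\cc,\Sigma)$. This proves~(i).

Let $\Sigma_t$ be a variation with normal velocity $f\hat n$. Extend $f$ off
$\Sigma$ by $\nabla_nf=0$, and choose a smooth family of defining functions
$s_t$ with $s_0=s$. Then $\dot s\eqS-f|\nabla s|$. Multiplying $s_t$ by
$e^{t\psi}$ adds $s\psi$ to $\dot s$, so we may assume that
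$\dot s=-f|\nabla s|$ near $\Sigma$. Construct $\si_t$ and $U_t$ from $s_t$ by
Lemmas~\ref{sigma} and~\ref{U}. As these are natural, $\dot\si$ and $\dot U$ are
linear differential expressions in $f$ with natural coefficients.

Proposition~\ref{green} with $V=U_t$ gives
$$
E(\Sigma_t)=\int_M\mu(\si_t)\,|\nabla U_t|^2\, .
$$
Differentiating, and using the same proposition with $V=\dot U$, we find
$$
\dot E=2\int_\Sigma\dot U\cdot\Pop N+\int_M\mu'(\si)\,\dot\si\,|\nabla U|^2\, .
$$
Since $yU\eqS0$ we have $\nabla_nU\eqS0$, and so
$\nabla_n(X\cdot U)\eqS(0,n_a,0)\cdot N=1$. The function $X\cdot U_t$ vanishes
on $\Sigma_t$, and differentiating this condition gives $X\cdot\dot U\eqS-f$.
Proposition~\ref{PN} therefore yields
\begin{equation}\label{variation}
\dot E=-d!\,(d-2)!\int_\Sigma f\B
-2\int_\Sigma\dot U\cdot y^{d-2}\big(|\nabla I|^2X\big)
+\int_M\mu'(\si)\,\dot\si\,|\nabla U|^2\, .
\end{equation}

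By Lemma~\ref{U}, the last two terms are finite sums of integrals
$$
\int_M\delta^{(k)}(\si)\,q^{a_1\dots a_j}\nabla_{a_1}\cdots\nabla_{a_j}f
$$
with $q$ quadratic. Integration by parts reduces these to the case $j=0$. Then,
because $\nabla_nf=0$, the identity
$$
\int_M\delta^{(k)}(\si)\,qf
=-\int_M\delta^{(k-1)}(\si)\,\nabla_a\big(q\,n^a/|n|^2\big)\,f
$$
reduces them to the case $k=0$. Both operations keep $q$ quadratic. So the
gradient exists and has the form~\eqref{main}, where $\cR$ is the restriction of
a quadratic function.

In particular $\G$ is the restriction of a natural function. It is determined by
$\dot E=\int_\Sigma f\G$, so it is independent of $s$. Under
$g\mapsto\Omega^2g$ the energy is unchanged, while $f$ and the measure of
$\Sigma$ are multiplied by $\Omega$ and $\Omega^{d-1}$. Hence $\G$ is a
conformal hypersurface invariant of weight $-d$. Then so is $\cR$, and being
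quadratic it has no linear part. This proves~(ii).

It follows that $\G$ and $-d!\,(d-2)!\,\B$ have the same leading term. For $d$
odd, Lemma~\ref{lead} and $(d-1)!=(d-1)!!\,(d-2)!!$ now give~(iii).
\end{proof}

\begin{example}
For $d=4$ the same identities recover the exact agreement of gradient and
obstruction that was computed in \cite{GGHW}. Here~\eqref{y} with $w=-1$ gives
$y^2I=\cO(\si)$, so $yU_2=\frac12\si y^2I=\cO(\si^2)$. Together
with~\eqref{yI}, this shows that
$$
U=I+\tfrac12\si\,yI+\cO(\si^3)\, ,\qquad yI=(6\si^2B-K)X+\cO(\si^3)\, .
$$
Since $X\cdot X=0$ and $\mu'(\si)=4\delta''(\si)$ annihilates $\cO(\si^3)$,
Proposition~\ref{green} with $V=I$ and Equation~\eqref{div} with $W=I$ give
$$
E=\int_M\mu(\si)K+\tfrac12\int_M\mu'(\si)\,(U-I)\cdot yI=\int_M\mu(\si)K\, .
$$
Varying this, and using~\eqref{div} again with $X\cdot\dot I=\dot\si\eqS-f$, we
obtain
$$
\dot E=\int_M\mu'(\si)\big(\dot\si K+\dot I\cdot yI\big)
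=6\int_M\mu'(\si)\,\si^2B\,\dot\si=-48\int_\Sigma f\B\, .
$$
Thus $\cR=0$ for every closed hypersurface in a conformal four-manifold.
\end{example}

\end{document}
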